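\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shN}{\mathscr{N}}
\newcommand{\shP}{\mathscr{P}}
\newcommand{\foB}{\mathfrak{B}}
\newcommand{\idn}{\mathfrak{n}}
\newcommand{\GW}{\operatorname{GW}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\Ext}{\operatorname{Ext}}
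\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\KMW}{\mathbf{K}^{MW}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Motivic vector bundles on threefolds]
{Motivic vector bundles of rank two on threefolds are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every motivic vector bundle of rank two on a smooth quasiprojective threefold is algebraic, over any infinite perfect field of characteristic not two. Equivalently, every rank two bundle on a Jouanolou device is a pullback from the threefold. In particular, each twisted Chow--Witt class of codimension two is the Euler class of a vector bundle. The bundles come from double and triple structures on curves.
\end{abstract}

\maketitle
\tableofcontents

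%===========================================================
\section*{Introduction}

Let $X$ be a smooth quasiprojective variety over a field $k$. By a result of Jouanolou \cite{Jou}, there is a torsor $J\ra X$ under a vector bundle whose total space is affine. One calls it a \emph{Jouanolou device}. The isomorphism classes of rank $r$ bundles on $J$ correspond to the maps $X\ra B\GL_r$ in the $\AA^1$-homotopy category (\cite{Morel}, \cite{AHW}), and are known as \emph{motivic vector bundles} on $X$. They can be classified by obstruction theory, which is not the case for the vector bundles on $X$ itself. It is therefore important to know whether \emph{every motivic vector bundle is algebraic}, that is, isomorphic to the pullback of a vector bundle on $X$. This question is raised in \cite{AF22}. For the surrounding circle of problems see also \cite{ABH}.

Over the complex numbers, the question refines the classical problem of putting algebraic structures on topological bundles. Schwarzenberger \cite{Schw} solved the latter on projective surfaces. Atiyah and Rees \cite{AR} treated rank two on $\PP^3$, with a construction of Horrocks \cite{Hor}. B\u{a}nic\u{a} and Putinar \cite{BP} then showed that a topological bundle on a complex projective threefold is algebraic as soon as its Chern classes are. As for the motivic question, the survey \cite{AF22} reports a positive answer of Asok, Fasel and Hopkins for projective varieties of dimension at most two, and for projective threefolds over $\CC$.

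Threefolds over fields that are not algebraically closed behave differently. Here the classification of rank two bundles involves the unstable part of the sheaf $\pi_2^{\AA^1}(\SL_2)$ studied in \cite{AF14}, which brings in units and quadratic forms over the residue fields of all closed points. Our main result settles the question for rank two in this setting, and does not require projectivity:

\begin{maintheorem}
Let $X$ be a smooth quasiprojective threefold over an infinite perfect field of characteristic not two. Then every motivic vector bundle of rank two on $X$ is algebraic.
\end{maintheorem}

This applies over the real numbers, over $p$-adic fields and over number fields. It implies that every element of the Chow--Witt group $\widetilde{\operatorname{CH}}{}^2(X,L)$ is the Euler class of a rank two bundle with determinant $L$. We make no claim for other ranks, for finite fields, or in characteristic two.

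The first half of the proof is a stable statement. A rank two bundle with determinant $L$ carries a symplectic form with values in $L$, so it has a class in the Grothendieck--Witt group $\GW(X,L)$ of such forms.

\begin{maintheorem}
For $X$ as above, every element of rank two in $\GW(X,L)$ is the class of a vector bundle of rank two.
\end{maintheorem}

Here we use the classical method of \cite{Hor}, \cite{Fer} and \cite{BP}, namely the Serre construction for disjoint unions of multiple curves with very negative dualizing sheaf.

The second half deals with the unstable invariant. The bundle just found differs from the given motivic bundle by a zero-cycle with coefficients in Milnor--Witt $K$-theory. One can alter this cycle by changing the double structure on a curve through its support. Such a curve has large degree, so one first has to pass to a more unstable bundle, and this might create a new error elsewhere. We resolve the circularity by constructing arbitrarily unstable bundles \emph{within a fixed motivic class}. They are pulled back from a single family, along maps for which one coordinate is a $48$-th power. The use of powers to kill torsion obstructions goes back to Suslin's theorem on unimodular rows \cite{Sus}.

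\medskip
Here is a plan of the article. In Section \ref{Serre} we attach bundles to double and triple structures and compute their Grothendieck--Witt classes. Section \ref{Stable} contains the stable result. In Section \ref{Unstable} we describe the unstable invariant and the local operations that change it. The family with constant motivic class is built in Section \ref{Family}, and Section \ref{Algebraization} completes the proof.

Throughout, $k$ is an infinite perfect field of characteristic not two. Curves may be empty or disconnected. We often omit the tensor sign for invertible sheaves, and write $V(\ldots)$ for zero schemes.

%===========================================================
\section{Multiple structures and the Serre construction}
\label{Serre}

Let $Y$ be a smooth quasiprojective scheme and $L$ an invertible sheaf on it. A \emph{symplectic bundle} is a vector bundle with a nondegenerate alternating form taking values in $L$. In rank two, such a form is an isomorphism $\det E\simeq L$. Let $\GW(Y,L)$ be the Grothendieck--Witt group of symplectic bundles, and $H:K_0(Y)\ra\GW(Y,L)$ the hyperbolic map. For isotropic subbundles $S\subset W$ and $y\in K_0(Y)$ one has
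\begin{equation}
\label{relations}
[W]=[S^\perp/S]+H(S),\quad [W,\omega]+[W,-\omega]=H(W),\quad H(y)=H(y^\vee L).
\end{equation}
If $Y$ is affine, two symplectic bundles with the same class become isomorphic after adding copies of the hyperbolic plane $\O\oplus L$.

We need two further properties, for which we refer to \cite{Walter} and \cite{Schl}. First, pullback to a Jouanolou device is bijective on $\GW$, by homotopy invariance and Mayer--Vietoris. Second, $\GW(Y,L)$ is also the Grothendieck--Witt group of skew-symmetric complexes in $D^b(Y)$, for the duality $R\underline{\Hom}(-,L)$.

For a Cohen--Macaulay sheaf $F$ of pure codimension two, put $F^\dagger=\underline{\Ext}^2(F,L)$. The dual of the complex $F[-1]$ is $F^\dagger[-1]$. So an isomorphism $\theta:F\ra F^\dagger$ for which $\theta[-1]$ is skew-symmetric has a class $\langle F,\theta\rangle\in\GW(Y,L)$. Given a filtration $S\subset S^\perp\subset F$ with Cohen--Macaulay subquotients, sublagrangian reduction reads
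\begin{equation}
\label{reduction}
\langle F,\theta\rangle=\langle S^\perp/S,\theta\rangle-H(F/S^\perp).
\end{equation}
The minus sign is caused by the shift.

We now recall the Serre construction (compare \cite{Har}, \S1). Let $C\subset Y$ be a local complete intersection of codimension two, with normal bundle $\shN_C$, and let $A$ be an invertible sheaf on $Y$. Set
$$
M=A^2L^{-1},\qquad F=LA^{-1}|_C,\qquad P_C=\underline{\Ext}^2(\O_C,M).
$$
Then $P_C=\det\shN_C\otimes M=\underline{\Hom}(F,F^\dagger)$, and there is an exact sequence
$$
H^1(Y,M)\lra\Ext^1(I_C\otimes LA^{-1},A)\lra H^0(C,P_C)\lra H^2(Y,M).
$$
Consider an extension $0\ra A\ra E\ra I_C\otimes LA^{-1}\ra 0$ with image $\theta\in H^0(C,P_C)$. The sheaf $E$ is locally free away from the zeros of $\theta$. If there are no zeros, then $\det E=L$, and the Koszul complex $A\ra E\ra LA^{-1}$ is a self-dual resolution of $F$. We fix the sign of the edge map so that the resulting form on $F$ is $\theta$. Reducing the Koszul complex by its last term gives
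\begin{equation}
\label{koszul}
[E]=H(A)+\langle F,\theta\rangle.
\end{equation}
Every symplectic bundle of rank two with a map $A\ra E$ vanishing in codimension two arises in this way.

\begin{definition}
A \emph{Serre datum} on $Y$ consists of an invertible sheaf $A$, two disjoint local complete intersections $Z,D\subset Y$ of codimension two, an invertible quotient $\tau:\shN^\vee_{Z\cup D}\ra\shL$ with
$$
\shL_D=\det\shN_D\otimes M,
$$
and a section $\theta_0$ of $Q=\det\shN_Z\otimes\shL_Z^{-2}\otimes M$. It is \emph{nondegenerate} if $\theta_0$ has no zeros.
\end{definition}

Note that $Q=\underline{\Hom}(F_0,F_0^\dagger)$ for the sheaf $F_0=\shL_Z\otimes LA^{-1}$. A \emph{realization} of the Serre datum consists of the following three choices.

\medskip
{\bf The subscheme.}
The kernel of $I_D\ra\shL_D$ defines Ferrand's double structure $D_2$, see \cite{Fer}. In the same way we get $Z_2$, which we extend to a triple structure as in \cite{BF}. Writing $I\supset I_2$ for the ideals of $Z\subset Z_2$, we have an exact sequence
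$$
0\lra\shL_Z^2\lra I_2/II_2\lra(\det\shN_Z\otimes\shL_Z)^{-1}\lra 0.
$$
Choose a retraction, and let $Z_3$ be defined by the kernel of $I_2\ra\shL_Z^2$. In suitable local equations, the ideals of $Z$, $Z_2$, $Z_3$ are $(a,b)$, $(a,b^2)$, $(a,b^3)$. Hence $C=Z_3\cup D_2$ is a local complete intersection.

\medskip
{\bf The section.}
Dualizing $0\ra\shL_D\ra\O_{D_2}\ra\O_D\ra0$ gives an exact sequence
$$
0\lra\shL_D\lra P_{D_2}\lra\O_D\lra0.
$$
Let $\idn\subset\O_{Z_3}$ be the ideal of $Z$, so that $\idn F/\idn^2F=F_0$ on $Z_3$. A local homomorphism $F\ra F^\dagger$ sends $\idn^iF$ to the subsheaf $(F/\idn^{3-i}F)^\dagger$ of sections killed by $\idn^{3-i}$. So it induces a homomorphism $F_0\ra F_0^\dagger$. The annihilator of $\idn^{3-i}$ is $\idn^i$, hence isomorphisms induce isomorphisms. We obtain a surjection $P_{Z_3}\ra Q$, whose kernel is an extension of $Q\otimes\shL_Z$ by $Q\otimes\shL_Z^2$. Choose $\theta\in H^0(C,P_C)$ lifting $\theta_0$ on $Z$ and $1$ on $D$.

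\medskip
{\bf The extension.}
Choose an extension $E$ with image $\theta$. It is a symplectic bundle of rank two away from the zeros of $\theta_0$.

\begin{proposition}
\label{realization}
Let a Serre datum on $Y$ be given.
\begin{enumerate}
\item A realization exists if $H^2(Y,M)=0$ and $H^1$ vanishes for the four sheaves
$$
\det\shN_Z\otimes\shL_Z^3,\qquad Q\otimes\shL_Z,\qquad Q\otimes\shL_Z^2,\qquad\shL_D.
$$
\item If $Y$ is affine, any two realizations are the fibers over $0$ and $1$ of a realization on $Y\times\AA^1$.
\item If the datum is nondegenerate, each realization satisfies
$$
[E]=H(A)+\langle F_0,\theta_0\rangle-H\big(LA^{-1}\cdot([\O_Z]+[\O_D])\big).
$$
\end{enumerate}
\end{proposition}

\proof
The groups in (1) contain the obstructions to the three choices. On an affine scheme, each choice is a section of a trivial torsor under a coherent sheaf. So the given choices on $Y\times\{0,1\}$ extend to $Y\times\AA^1$, one after the other, which gives (2).

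For (3) we combine (\ref{koszul}) with (\ref{reduction}). On $D_2$ the subsheaf $I_DF$ is its own orthogonal. On $Z_3$ the orthogonal of $\idn^2F$ is $\idn F$, and the form induced on the quotient is $\theta_0$. In both cases $F/S^\perp$ is the restriction of $LA^{-1}$ to $D$ or $Z$, respectively.
\qed

\medskip
Let $Y'\ra Y$ be a morphism of smooth schemes such that the preimages of $Z$ and $D$ have codimension two. The local equations above then remain regular sequences. Thus Serre data and their realizations pull back to $Y'$.

%===========================================================
\section{Realization of stable classes}
\label{Stable}

From now on, $X$ is a smooth connected quasiprojective threefold. Tensoring with an invertible sheaf $B$ identifies $\GW(X,L)$ with $\GW(X,LB^2)$, and preserves the property of being the class of a rank two bundle. We call this \emph{twisting}. The second theorem of the introduction holds in the following more precise form.

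\begin{theorem}
\label{stable}
Let $\xi\in\GW(X,L)$ be of rank two. After twisting, there is a smooth projective compactification $\bar X$, a very ample extension of $L$, and a Serre datum on $\bar X$ with the following properties: The curves $Z$ and $D$ are smooth, $A=L^m$ for some $m\geq1$, the datum is nondegenerate on $X$, and it has a realization $E$ with $[E|_X]=\xi$.
\end{theorem}

\proof
By (\ref{relations}), the class $\xi$ is congruent to the class of a symplectic bundle modulo the image of $H$. A bundle of rank at least four on $X$ has a line subbundle, because a general section of a globally generated twist has no zeros. Line subbundles are isotropic, so repeated reduction yields
$$
\xi=[E_0]+H(y_0),
$$
with $E_0$ of rank two and $y_0$ of rank zero. Choose an invertible sheaf $A_0$ such that $\det(y_0)A_0L^{-1}$ is a square, and so negative that a general map $A_0\ra E_0$ vanishes along a smooth curve (\cite{Kle}). Then (\ref{koszul}) gives
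\begin{equation}
\label{start}
\xi=\langle F_0,\theta_0\rangle+H(y).
\end{equation}
Here $F_0$ is invertible on the curve, and $y=y_0+[A_0]$ has rank one and determinant $LB_1^2$ for some $B_1$.

A smooth projective compactification $\bar X$ exists by resolution of singularities for threefolds \cite{CP}. After blowing up points of the boundary, the closure $Z$ of our curve is smooth. Extend $y$ and $B_1$ to $\bar X$, and extend $L$ by the formula $\det(y)=LB_1^2$. Twisting by the square of a sufficiently ample sheaf makes $L$ very ample, and $\det(y)L^{-1}$ remains a square, say $B^2$. With $b=[B]-1$, we may replace $y$ by $y-b+b^\vee L$ without changing $H(y)$. So we can assume $\det(y)=L$. Finally, we extend $F_0$ to an invertible sheaf on $Z$, so negative at the boundary that $\theta_0$ extends to a section of $Q=\det\shN_Z\otimes F_0^{-2}\otimes L$.

In what follows, $H$ is composed with the restriction $K_0(\bar X)\ra K_0(X)$. Put $\ell=[L]$ and $x=1-\ell^{-1}$, so that $x^4=0$, and let $\Lambda=\ZZ[x]\subset K_0(\bar X)$. The class $z$ of a closed point has $z^\vee L=-z$, whence $H(2z)=0$. Consequently
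\begin{equation}
\label{parity}
H(2x^3)=0\quad\text{and}\quad H(\ell^2[\O_{D'}])=H([\O_{D'}])\quad\text{for every curve $D'$,}
\end{equation}
and likewise for all even powers of $\ell$. From $x^\vee\ell=-\ell^2x$ we also get
\begin{equation}
\label{linear}
H(2x+2x^2+3x^3)=H(x+\ell^2x)=0.
\end{equation}

Lemma \ref{curves} below provides a smooth curve $D_0$ disjoint from $Z$, an even integer $e$ and some $\lambda\in\Lambda$ with
$$
[\O_Z]+\ell^e[\O_{D_0}]=\lambda-y.
$$
Comparing ranks and determinants, we see that $\lambda=1+x+\lambda_2x^2+\lambda_3x^3$. Let $m=2i+1$ be a large odd integer. Then
$$
\ell^m-\lambda-i(2x+2x^2+3x^3)=\alpha x^2+\beta x^3,
\qquad\alpha=\binom{m+1}{2}-2i-\lambda_2\geq2.
$$
Complete intersections of type $(1,1)$ and $(1,2)$ in $\bar X$ have classes $x^2$ and $2x^2-x^3$. Let $\epsilon\in\{0,1\}$ be the parity of $\beta$. Let $D_1$ be the union of $\alpha-2\epsilon$ general curves of the first type and $\epsilon$ of the second. It is smooth and disjoint from $Z\cup D_0$. By (\ref{parity}) and (\ref{linear}) we have $H([\O_{D_1}])=H(\ell^m-\lambda)$. Since $e$ and $1-m$ are even, the curve $D=D_0\cup D_1$ satisfies
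\begin{equation}
\label{balance}
H\big(\ell^{1-m}([\O_Z]+[\O_D])\big)=H(\ell^m)-H(y).
\end{equation}

Set $A=L^m$, so that $M=L^{2m-1}$, and $\shL_Z=F_0\otimes L^{m-1}$. We claim that $\shN_{Z\cup D}\otimes\shL$ is globally generated and that the groups in Proposition \ref{realization} (1) vanish, for $m$ large. This is clear for $H^2(\bar X,M)$, and also on $Z$, because $Z$ and $Q$ do not depend on $m$. The curve $D$ does depend on $m$. However, $\shN_D\otimes\shL_D$ is a quotient of $T_{\bar X}\otimes\Lambda^2T_{\bar X}\otimes M$. Moreover, $\shL_D=\omega_D\otimes\omega_{\bar X}^{-1}\otimes M$ has no $H^1$ once $\omega_{\bar X}^{-1}\otimes M$ is ample. This proves the claim.

A general section $\tau$ of the rank two bundle $\shN_{Z\cup D}\otimes\shL$ has no zeros. We thus have a Serre datum, and it admits a realization. By Proposition \ref{realization} (3), together with (\ref{start}) and (\ref{balance}), its class on $X$ is $\xi$.
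\qed

\medskip
We still have to supply the curve $D_0$.

\begin{lemma}
\label{curves}
Let $\kappa\in K_0(\bar X)$ be a class whose determinant is a power of $L$. Then $\kappa\equiv\ell^e[\O_{D_0}]$ modulo $\Lambda$, for an even integer $e$ and a smooth curve $D_0$, which can be chosen disjoint from any given curve.
\end{lemma}

\proof
Each vector bundle is a quotient of a sum of powers of $L$. So its negative is congruent modulo $\Lambda$ to the class of the kernel. Hence $-\kappa\equiv[W]$ for some vector bundle $W$, of rank $r$ and determinant $L^d$. Adding summands $L$ and $\O$, we make $d$ even and $r\geq3$ odd. For large $j$, a general map $(L^{-j})^{\oplus r-1}\ra W$ degenerates along a smooth curve $D_0$ that misses the given curve (\cite{Kle}). Its cokernel is $I_{D_0}\otimes L^e$ with $e=d+(r-1)j$, and the assertion follows.
\qed

%===========================================================
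\section{The unstable invariant}
\label{Unstable}

We work with Nisnevich sheaves of spaces on the category of smooth $X$-schemes, and cohomology is Nisnevich cohomology. Let $\foB_{2r}$ be the motivic localization of the stack of symplectic bundles of rank $2r$ with values in $L$. Over an open set of $X$ on which $L$ is trivial, it is the base change of the motivic space $B\Sp_{2r}$. We shall use the following known results. The first two are found in \cite{Morel} and \cite{AF14}, and the third is due to Asok and Fasel (\cite{AF14}, \S\S3--4).

\begin{enumerate}
\item[(A)] The $\foB_{2r}$ are simply connected. The homotopy fiber of the stabilization map $\foB_{2r-2}\ra\foB_{2r}$ over a bundle $W$ is the motivic localization of $W\smallsetminus0$, mapping to $\foB_{2r-2}$ by $s\mapsto s^\perp/s$. For $n\geq2$ the space $\AA^n\smallsetminus0$ is $(n-2)$-connected, with $\pi_{n-1}=\KMW_n$. A linear automorphism $g$ acts on this sheaf by $\langle\det g\rangle$. Raising one coordinate to the $N$-th power acts by $N_\epsilon=\sum_{i=0}^{N-1}\langle(-1)^i\rangle$.

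\item[(B)] The higher homotopy sheaves are strictly $\AA^1$-invariant. Such sheaves $\shM$ form an abelian category. The contraction $\shM\mapsto\shM_{-1}$ is exact, and $\shM_{-1}$ is naturally a $\KMW_0$-module. The local cohomology sheaves of $\shM$ along a smooth subscheme of codimension $c$ are concentrated in degree $c$, where they are locally $\shM_{-c}$. Cohomology is computed by the Rost--Schmid complex. In particular, cohomology with supports in codimension $\geq c$ vanishes in degrees $<c$, and the top cohomology is generated by classes supported at closed points.

\item[(C)] The sheaf $\pi_3(B\Sp_2)=\pi_2(\SL_2)$ has a filtration whose three pieces are a quotient of $\mathbf{I}^5$, a quotient of $\mathbf{K}^M_4/12$, and $\mathbf{K}_3^{\Sp}$. Moreover $(\mathbf{K}_3^{\Sp})_{-3}=\ZZ/2$.
\end{enumerate}

Put $\shP=\pi_3(\foB_2)$, which is locally on $X$ the sheaf in (C). We fix
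$$
N=48.
$$

\begin{lemma}
\label{torsion}
The element $N_\epsilon$, acting through $\shP_{-1}$, annihilates $\shP_{-3}$.
\end{lemma}

\proof
The element $h=1+\langle-1\rangle$ acts by zero on the powers of the fundamental ideal and on $\ZZ/2$, and by $2$ on Milnor $K$-theory. So $h\cdot6h\cdot h$ annihilates $\shP_{-3}$. Since $h^2=2h$, this element is $24h=48_\epsilon$.
\qed

\medskip
For a smooth quasiprojective $X$-scheme $Y$, consider the set
$$
\Mot(Y)=\pi_0\big((\tau_{\leq3}\foB_2)(Y)\big),
$$
where $\tau_{\leq3}$ denotes Postnikov truncation. A symplectic bundle of rank two on a Jouanolou device of $Y$ has a class in $\Mot(Y)$, which is constant in families over $\AA^1$. It also has a class in $\GW(Y,L)$. By Proposition \ref{realization}, \emph{every nondegenerate Serre datum on $Y$ defines a class in $\Mot(Y)$}, namely that of any realization on a Jouanolou device. This is compatible with the pullbacks considered at the end of Section \ref{Serre}.

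Since $\foB_2$ is simply connected, the map $\tau_{\leq3}\foB_2\ra\tau_{\leq2}\foB_2$ is a principal fibration. So the group $H^3(Y,\shP)$ acts on $\Mot(Y)$, naturally in $Y$, and we write the action as addition. The orbits are the fibers of the Euler class map
$$
\Mot(Y)\lra H^2(Y,\pi_2\foB_2),
$$
taken with respect to the base point $\O\oplus L$. For the threefold $X$ itself we have $\Mot(X)=\pi_0\foB_2(X)$, because its cohomological dimension is at most three.

Let $p\in X$ be a closed point. Near $p$, a symplectic bundle of rank four yields by (A) a homomorphism $\rho:\KMW_4\ra\shP$, and therefore a map
$$
\rho_p:K_1^{MW}(k(p))\simeq H^3_p(X,\KMW_4)\lra H^3_p(X,\shP).
$$
The elements $\langle c\rangle[u]$ with $c,u\in k(p)^\times$, and their images under $\rho_p$, will be called \emph{monomials} at $p$. This notion is independent of all choices. Indeed, symplectic bundles of the same rank are locally isomorphic, and a change of frames or coordinates multiplies by some $\langle c\rangle$. The monomials generate $K_1^{MW}(k(p))$. Their negatives are again monomials, since $-[u]=\langle u\rangle[u^{-1}]$.

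\begin{proposition}
\label{orbits}
Let $\shE$ and $\shE'$ be symplectic bundles of rank two on a Jouanolou device of $Y$.
\begin{enumerate}
\item If their classes in $\GW$ agree outside a closed subset of codimension $\geq3$ in $Y$, then $\shE'=\shE+\gamma$ in $\Mot(Y)$ for some $\gamma\in H^3(Y,\shP)$.
\item If $Y=X$ and their classes in $\GW(X,L)$ agree, one can take for $\gamma$ a sum of monomials at distinct points, lying outside any given closed subset $\Sigma\subsetneq X$.
\end{enumerate}
\end{proposition}

\proof
In (1), let $Y'$ be the complement of the closed subset. The two bundles become stably isomorphic on a Jouanolou device of $Y'$. By (A), stabilization is an equivalence on $\tau_{\leq2}$, so the Euler classes agree on $Y'$. By (B), they agree on $Y$.

In (2), the bundles have the same class in $\pi_0\foB_{2r}(X)$ for large $r$. For $r\geq3$, the fibers of $\foB_{2r-2}\ra\foB_{2r}$ are $4$-connected. So the classes already agree in $\pi_0\foB_4(X)$. Hence $\shE'$ comes from a global section of the fiber of $\foB_2\ra\foB_4$ through $\shE$. This fiber is $2$-connected, and its $\pi_3$ is $\KMW_4$ twisted by a line bundle. It follows that $\shE'=\shE+\rho(\delta)$ for a class $\delta$ in the third cohomology of this sheaf. The class $\delta$ is a sum of monomials. We move these one at a time with the next lemma, adding the points already used to $\Sigma$.
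\qed

\begin{lemma}
Let $\Sigma\subsetneq X$ be closed. In $H^3(X,\KMW_4)$, twisted by any line bundle, each monomial is a sum of monomials at distinct points outside $\Sigma$.
\end{lemma}

\proof
Consider a monomial $\langle c\rangle[u]$ at $p$. By \cite{KA}, there is a smooth irreducible closed curve $\Gamma\subset X$ through $p$ that is not contained in $\Sigma$. The terms of the Rost--Schmid complex along $\Gamma$ are twisted by a line bundle on $\Gamma$. Let $t$ be a rational section of it that is a generator at $p$. Let $\Delta\subset\Gamma\smallsetminus\{p\}$ be the finite set of points that lie in $\Sigma$ or at which $t$ is not a generator.

Taking quotients of general sections of a very ample sheaf with prescribed jets, we find rational functions $g$ and $f$ on $\Gamma$, with only simple zeros and poles, as follows. We have $g(p)=u$, and $g=1$ on $\Delta$. The function $f$ is a unit on $\Delta$ and on the divisor of $g$, and it is a uniformizer at $p$ with prescribed differential.

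Now consider the boundary of $[f][g]\otimes t$. At $p$ it is the given monomial, if the differential is chosen suitably. At the points of $\Delta$ it is a multiple of $[1]=0$. At each remaining zero or pole of $f$ or $g$ it is a monomial, and elsewhere it vanishes.
\qed

\medskip
Suppose two sections of $\foB_2$ over $X$ are joined by a homotopy outside a finite set. By (B), the only obstruction to extending it across a point $p$ in $\tau_{\leq3}\foB_2$ is a \emph{local difference} in $H^3_p(X,\shP)$. The two classes in $\Mot(X)$ differ by the sum of the local differences. We need to know these in one situation.

\begin{proposition}
\label{local}
Near a closed point $p\in X$, let $s=(a_1,a_2,a_3,b)$ and $s'=(a_1,a_2,a_3,b')$ be nowhere vanishing sections of a free symplectic bundle of rank four. Assume that $p$ is an isolated common zero of the $a_i$. Let $\delta_p$ be the local difference of $s^\perp/s$ and $s'^\perp/s'$ for the linear homotopy from $s$ to $s'$.
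\begin{enumerate}
\item If $b(p)=b'(p)$, or if some $a_i$ is a unit times an $N$-th power, then $\delta_p=0$.
\item If the $a_i$ form a regular system of parameters, then $\delta_p$ is a monomial that depends only on the differentials $da_i(p)$ and the values $b(p),b'(p)$. Every monomial at $p$ is obtained by rescaling $da_1(p)$ and choosing $b'(p)$.
\end{enumerate}
\end{proposition}

\proof
By naturality, $\delta_p=\rho_p(d)$, where $d\in H^3_p(X,\KMW_4)$ is the local difference of the maps $s,s'$ to $\AA^4\smallsetminus0$. If $b(p)=b'(p)$, the linear homotopy extends over $p$, so $d=0$. If $a_i$ is a unit times an $N$-th power, then both maps and the homotopy factor through the $N$-th power map in this coordinate, followed by a linear automorphism. Thus $d$ is divisible by $N_\epsilon$, and Lemma \ref{torsion} gives $\delta_p=0$.

In (2), the $a_i$ identify the henselization of $X$ at $p$ with that of $\AA^3_{k(p)}$ at the origin. By the first case we may replace $b$ and $b'$ by their values at $p$. Under the standard equivalence
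$$
\AA^4\smallsetminus0\simeq\big(\AA^3/(\AA^3\smallsetminus0)\big)\wedge\GG_m,
$$
the class $d$ is then the difference of the two points $b'(p),b(p)$ of $\GG_m$, smashed with the identity. In the coordinates $a_i$ it therefore equals
$$
[b'(p)]-[b(p)]=\langle b(p)\rangle[b'(p)/b(p)],
$$
up to a factor $\pm\langle\pm1\rangle$ that depends only on conventions. Multiplying $da_1(p)$ by $c$ changes the identification with $K_1^{MW}(k(p))$ by $\langle c\rangle$. So all monomials occur.
\qed

\medskip
There is a similar vanishing for classes supported on divisors.

\begin{proposition}
\label{divisor}
Let $Y$ be a smooth $X$-scheme, $Y_0\subset Y$ a smooth divisor, and $\varphi:X\ra Y$ a section with $\varphi^*(Y_0)=NS$ for a smooth divisor $S\subset X$. Then the map $\varphi^*:H^3_{Y_0}(Y,\shP)\ra H^3_S(X,\shP)$ is zero.
\end{proposition}

\proof
By (B), this is the map $H^2(Y_0,\underline{H}^1_{Y_0}\shP)\ra H^2(S,\underline{H}^1_S\shP)$ induced by pullback of local cohomology sheaves. Choose local equations $z$ and $t$ for $Y_0$ and $S$ with $\varphi^*z=t^N$. A local section of $\underline{H}^1_{Y_0}\shP$ is represented by $[z]\cdot a$, for a local section $a$ of $\shP_{-1}$. Its pullback is
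$$
[t^N]\cdot\varphi^*a=[t]\cdot N_\epsilon\varphi^*a.
$$
So our map factors through the group $H^2(S,N_\epsilon\underline{H}^1_S\shP)$. As $S$ is a surface, this group is generated by the groups $(N_\epsilon\shP_{-1})_{-2}(k(p))$ for closed points $p\in S$. These vanish by Lemma \ref{torsion}, since contraction is exact.
\qed

%===========================================================
\section{A family with constant motivic class}
\label{Family}

In this section we fix a Serre datum on $\bar X$ as in Theorem \ref{stable}, and write $E$ for the resulting bundle on $X$. Thus $A=L^m$ and $M=L^\mu$, with $\mu=2m-1$. Our aim is to replace $A$ by $AL^{2n}$ without changing the class in $\Mot(X)$. To this end we treat $L^n$ as a variable.

Let $R=Z\cup D$, and regard $\tau$ as a nowhere vanishing section of $\shN_R\otimes\shL$. Put $\nu=2$ on $Z$ and $\nu=4$ on $D$. For suitable $j>0$ there is a section
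$$
\tau'\in H^0(R,\shN_R\otimes\shL\otimes L^{\nu j})
$$
that has finitely many zeros and is linearly independent of $\tau$ wherever it does not vanish. To find one, take a twisted section that is generically independent of $\tau$, and multiply it by a form vanishing at the points of dependence.

Let $\eta$ be the pullback of $\O_{\PP^4}(1)$ to $\bar X\times\PP^4$. Consider the total space of
$$
\eta\ \oplus\ \eta^2M\ \oplus\ \eta^8M^2\ \oplus\ \eta^9M^3\ \oplus\ \eta L^{-j},
$$
with tautological sections $z_0,z_1,z_2,z_3,w$. Let $\bar\Omega$ be the open subset obtained by removing $V(z_0,z_1,z_2,z_3)$, and also the points above $R$ where $z_0=z_1=0$ or where
$$
\tilde\tau=z_0^\nu\tau+w^\nu\tau'
$$
vanishes. By the choice of $\tau'$, \emph{all the removed points lie on the divisor $z_0=0$}.

We define a Serre datum on $\bar\Omega$. Its invertible sheaf is $A\eta^2$, so that $M$ is replaced by $M\eta^4$. On the preimages of $Z$ and $D$ we use the quotient $\tilde\tau:\shN_R^\vee\ra\shL\eta^\nu$. The sheaf $Q$ is then unchanged, and we keep the section $\theta_0$. To the preimage of $D$ we add the subscheme
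$$
B=V(z_0,z_1),
$$
which is disjoint from the preimage of $R$. Here $\det\shN_B\otimes M\eta^4=\eta^7M^2$, and we use the quotient $\shN_B^\vee\ra\eta^7M^2$ given by $z_0\mapsto z_2$ and $z_1\mapsto z_3$. The datum is nondegenerate on the part $\Omega\subset\bar\Omega$ lying above $X$. So it defines a class $\shG\in\Mot(\Omega)$.

For each $n\geq1$, fix a morphism $\bar X\ra\PP^4$ under which $\O(1)$ pulls back to $L^n$. By a \emph{form of degree $d$} we mean an element of $H^0(\bar X,L^d)$. Consider a tuple $\varphi=(z_0,z_1,z_2,z_3,w)$ of forms of degrees
$$
n,\qquad 2n+\mu,\qquad 8n+2\mu,\qquad 9n+3\mu,\qquad n-j.
$$
We call it \emph{admissible of degree $n$} if it defines a section $\bar X\ra\bar\Omega$ and $V(z_0,z_1)\subset\bar X$ is a curve.

\begin{theorem}
\label{family}
For $n$ sufficiently large, every admissible tuple $\varphi$ of degree $n$ has the following properties.
\begin{enumerate}
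\item The class $\varphi^*\shG\in\Mot(X)$ is that of a symplectic bundle on $X$.
\item If $z_0=x_0^N$ for a form $x_0$ with smooth zero divisor, then $\varphi^*\shG=E$ in $\Mot(X)$.
\end{enumerate}
\end{theorem}

\proof
For (1), we apply Proposition \ref{realization} (1) to the pullback of the Serre datum to $\bar X$. The required vanishing on $\bar X$ and on the fixed curve $R$ holds for large $n$. On the curve $V(z_0,z_1)$ we need the vanishing of $H^1$ for $L^{7n+2\mu}$. This follows from the Koszul resolution, whose terms are sums of sheaves $L^d$ with $d\geq4n+\mu$. The bound on $n$ does not depend on $\varphi$.

For (2), we first compare $\shG$ with the pullback $E_\Omega$ of $E$. In $K_0(\Omega)$ we have
$$
A\eta^2[\O_B]=A\eta^2(1-\eta^{-1})(1-\eta^{-2}M^{-1})=A\eta^2-A\eta-LA^{-1}+LA^{-1}\eta^{-1}.
$$
With (\ref{relations}), this gives $H(A\eta^2)-H(A)=H(A\eta^2[\O_B])$. Proposition \ref{realization} (3) now yields
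$$
[\shG]-[E_\Omega]=H\Big((A\eta^2-LA^{-1}\eta^{-2})[\O_B]+LA^{-1}(1-\eta^{-2})[\O_{R_\Omega}]\Big),
$$
where $R_\Omega$ is the preimage of $R$. Both $B$ and $R_\Omega$ have codimension two, and line bundles are trivial on dense open subsets of them. So the right-hand side vanishes outside a closed subset of codimension three. By Proposition \ref{orbits} (1), we have
$$
\shG=E_\Omega+\gamma\qquad\text{for some }\gamma\in H^3(\Omega,\shP).
$$

Let $\Omega_0\subset\Omega$ be the smooth divisor $z_0=0$. No point with $z_0\neq0$ was removed, so $\Omega\smallsetminus\Omega_0$ is a vector bundle over $X\times(\AA^5\smallsetminus0)$. By (B), the pullback map $H^3(X,\shP)\ra H^3(\Omega\smallsetminus\Omega_0,\shP)$ is bijective. Hence $\gamma=\gamma_0+\gamma_1$, where $\gamma_0$ comes from $X$ and $\gamma_1$ comes from $H^3_{\Omega_0}(\Omega,\shP)$.

Consider the section $X\ra\Omega$ given by a constant map to $\PP^4$ and the tuple $(1,0,0,0,0)$. It misses $\Omega_0$, and the Serre datum pulls back to the one we started with. Thus $E=E+\gamma_0$. For a tuple $\varphi$ as in (2), Proposition \ref{divisor} shows $\varphi^*\gamma_1=0$. Therefore $\varphi^*\shG=E+\gamma_0=E$.
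\qed

\medskip
To see what happens for other tuples, we identify $\shG$ along the fibers.

\begin{lemma}
\label{nullcorrelation}
Let $U\subset X\smallsetminus R$ be an open set on which $L$ is trivial, and fix $n$ and $w$. The pullback of $\shG$ to $U\times(\AA^4\smallsetminus0)$, with coordinates $z=(z_0,\ldots,z_3)$, is represented by the bundle $z^\perp/z$ for a constant symplectic form.
\end{lemma}

\proof
Only the component $B$ is present, and its double structure has the ideal
$$
(z_0^2,\ z_0z_1,\ z_1^2,\ z_0z_3-z_1z_2).
$$
For the form $dz_0\wedge dz_3-dz_1\wedge dz_2$, the vector $(0,0,z_0,z_1)$ is orthogonal to $z$. It thus gives a section of $z^\perp/z$. The zero scheme is defined by the $2\times2$ minors of the two vectors, which generate the displayed ideal. The corresponding section $\theta$ restricts to a unit on $\AA^2\smallsetminus0$, that is, to a constant. After rescaling the symplectic form this constant is $1$, and then $z^\perp/z$ is a realization of the Serre datum.
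\qed

\medskip
Now let $\varphi,\varphi'$ be admissible tuples that differ in only one of the four entries $z_i$. Suppose that the other three have a finite common zero set $\Gamma$, and that the linear homotopy from $\varphi$ to $\varphi'$ stays in $\bar\Omega$ above $R$. This homotopy can then leave $\Omega$ only above $(\Gamma\cap X)\smallsetminus R$. By the lemma,
\begin{equation}
\label{change}
\varphi'^*\shG=\varphi^*\shG+\sum_{p\in(\Gamma\cap X)\smallsetminus R}\delta_p,
\end{equation}
with local differences $\delta_p$ as in Proposition \ref{local}.

%===========================================================
\section{Algebraization}
\label{Algebraization}

We can now prove the first theorem of the introduction, keeping track of determinants.

\begin{theorem}
\label{main}
Let $X$ be a smooth quasiprojective threefold over $k$, with Jouanolou device $J\ra X$. Let $\shE$ be a vector bundle of rank two on $J$. Then $\shE$ is isomorphic to the pullback of a vector bundle on $X$. More precisely, given an isomorphism $\det\shE\simeq L_J$, the class of $\shE$ in $\Mot(X)$ is that of a symplectic bundle on $X$.
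\end{theorem}

\proof
We may assume that $X$ is connected. Each line bundle on $J$ comes from $X$. Two bundles on the smooth affine scheme $J$ with $\AA^1$-homotopic classifying maps are isomorphic (\cite{AHW}, Theorem 1). So it suffices to prove the last assertion, and we are free to twist.

Apply Theorem \ref{stable} to the class of $\shE$ in $\GW(X,L)$, and use the notation of Section \ref{Family}. By Proposition \ref{orbits} (2), there is a finite set of closed points $P\subset X\smallsetminus R$ and monomials $\gamma_p$ with
$$
\shE=E+\sum_{p\in P}\gamma_p\qquad\text{in }\Mot(X).
$$
Choose forms $u,v$ with
$$
\deg v\equiv2\mu\quad\text{and}\quad\deg u\equiv3\mu\pmod N,
$$
such that $v$ vanishes on $P$ with nonzero differentials, $u$ has no zero on $P$, and $V(u,v)$ is a curve. Let $\Sigma=R\cup V(u,v)$, with its reduced structure. This curve is disjoint from $P$.

Only now do we choose $n$. Let it be a multiple of $N$, so large that Theorem \ref{family} applies, and that the sheaves $I_P^2\otimes L^d$ and $I_\Sigma I_P^2\otimes L^d$ are globally generated with vanishing $H^1$ for all $d\geq n$. We also require that $L^d$ has no higher cohomology for $d\geq n$, and that $n$ exceeds $j$, $\deg u$ and $\deg v$. We construct three admissible tuples of degree $n$.

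\medskip
{\bf Step 1:} A tuple with class $E$.
Let $z_1$ be general among the forms of degree $2n+\mu$ vanishing on $P$. Then $dz_1$ and $dv$ are independent along $P$, the sets $V(z_1,u)$ and $V(z_1,v)$ are curves, and $V(z_1)\cap\Sigma$ is finite. The congruences allow us to set
$$
z_2=vx_2^N\quad\text{and}\quad z_3=ux_3^N,
$$
with general forms $x_2,x_3$ of the appropriate degrees. Then $x_2$ and $x_3$ have no zero on $P$, the set $V(z_1,z_2)$ is a curve, and $V(z_1,z_2,z_3)$ is finite and disjoint from $P$.

Next, put $z_0=x_0^N$ for a general form $x_0$ of degree $n/N$. Its zero divisor is smooth, meets $R$ in a finite set, and avoids the finite sets $V(z_1,z_2,z_3)$, $V(z_1)\cap\Sigma$ and $V(\tau')$. Finally, choose $w$ without zeros on $V(x_0)\cap R$. The tuple $\varphi=(z_0,z_1,z_2,z_3,w)$ is admissible, and Theorem \ref{family} (2) gives $\varphi^*\shG=E$.

\medskip
{\bf Step 2:} Moving the double curve through $P$.
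Let $z_0'$ be general among the forms of degree $n$ that agree with $z_0$ on $\Sigma$ and vanish on $P$ with prescribed differentials. These differentials are to be independent of $dz_1$ and $dz_2$. We fix their scaling in Step 3. The form $z_0'$ has no zero on $V(z_1,z_2,z_3)$, and only finitely many on $V(z_1,z_2)$. So $\varphi'=(z_0',z_1,z_2,z_3,w)$ is admissible.

The linear homotopy from $\varphi$ to $\varphi'$ is constant above $R$. Hence (\ref{change}) applies, with $\Gamma=V(z_1,z_2,z_3)$. Let $q\in\Gamma$. If $q\in\Sigma$, then $z_0(q)=z_0'(q)$. Otherwise $v$ or $u$ is a unit at $q$, so $z_2$ or $z_3$ is a unit times an $N$-th power near $q$. By Proposition \ref{local} (1), all local differences vanish. Thus $\varphi'^*\shG=E$.

\medskip
{\bf Step 3:} Changing the double structure.
At each $p\in P$, the forms $z_0',z_1,z_2$ give a regular system of parameters. By Proposition \ref{local} (2), we can scale $dz_0'(p)$ and prescribe a nonzero value $z_3'(p)$ so that replacing $z_3$ by $z_3'$ has local difference $\gamma_p$. This choice involves only the data of Step 1, so it can be made before Step 2.

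Consider the finite scheme $\Gamma'=V(z_0',z_1,v)$, which contains $P$. The Koszul resolution of $I_{\Gamma'}\otimes L^{9n+3\mu}$ consists of sums of sheaves $L^d$ with $d\geq n$. So this sheaf is globally generated and has vanishing $H^1$. Hence there is a form $z_3'$ of degree $9n+3\mu$ that takes the prescribed values on $P$ and agrees with $z_3$ at the other points of $\Gamma'$. A general such form has no zero on the finite set $V(z_0',z_1,z_2)$. So $\varphi''=(z_0',z_1,z_2,z_3',w)$ is admissible.

We apply (\ref{change}) once more, now with $\Gamma=V(z_0',z_1,z_2)$, which is disjoint from $R$. At the points of $\Gamma\smallsetminus\Gamma'$, the form $z_2$ is a unit times an $N$-th power. At the points of $\Gamma'\smallsetminus P$, the forms $z_3$ and $z_3'$ agree. So only $P$ contributes, and
$$
\varphi''^*\shG=E+\sum_{p\in P}\gamma_p=\shE.
$$
By Theorem \ref{family} (1), this is the class of a symplectic bundle on $X$.
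\qed

\medskip
The sheaf $\pi_2\foB_2$ is $\KMW_2$ twisted by $L$ (\cite{Morel}, \cite{AF14}). So the Euler class takes values in the Chow--Witt group $\widetilde{\operatorname{CH}}{}^2(X,L)=H^2(X,\KMW_2(L))$.

\begin{corollary}
Every element of $\widetilde{\operatorname{CH}}{}^2(X,L)$ is the Euler class of a vector bundle $E$ of rank two on $X$, endowed with an isomorphism $\det E\simeq L$.
\end{corollary}

\proof
The obstructions to lifting the element to $\pi_0\foB_2(X)$ lie in cohomological degrees at least four, so they vanish. By \cite{AHW}, the image of a lift in $B\GL_2$ is given by a vector bundle on $J$. Since $\foB_2$ is the fiber of $B\GL_2\ra B\GG_m$ over $L$, the lift itself is given by this bundle together with an isomorphism of its determinant with $L_J$. Now apply Theorem \ref{main}.
\qed

\begin{remark}
If $k$ is algebraically closed, every unit is an $N$-th power. The relation $[c^N]=N_\epsilon[c]$ and Lemma \ref{torsion} then show that all monomials vanish. In this case the bundle of Theorem \ref{stable} already pulls back to $\shE$, and the family of Section \ref{Family} is not needed.
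\end{remark}

%===========================================================
\end{document}
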